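\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{{\mathcal C_\Sigma^R}}
\newcommand{\weight}{|x|^{-2}\left|\log|x|\right|^{-2}}
\newcommand{\Gweight}{|x|^{-2}\left|\log|x|\right|^{-2\gamma}}
\newcommand{\hardy}{\frac{(N-2)^2}{4}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\goodbreak\medskip}

\begin{document}

\title{A short proof of sharp nonexistence for an elliptic inequality with Hardy and Leray potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.}
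We give a short proof of the nonexistence theorem of Fall and Musina for non-negative
distributional supersolutions of the critical Hardy operator with a logarithmic perturbation.
It uses one family of test functions, a lemma from calculus and the Cauchy--Schwarz inequality.
Half-balls and cone-like domains are covered as well.}

\bigskip

\noindent{\footnotesize{\it Key Words:} Hardy potential, Leray potential, distributional supersolutions, nonexistence.}

\noindent{\footnotesize{\it 2020 Mathematics Subject Classification:} 35B53, 35J75, 35R45}

\section*{Introduction}

Whether an elliptic equation with an inverse-square potential has positive supersolutions
is often decided by how singular these are forced to be at the pole. See for example
\cite{BDT}, \cite{LLM1} for semilinear problems. This note concerns a linear problem in which
the question is decided on a logarithmic scale.

Given $N\ge 2$, $R\in(0,1]$ and $\alpha\in\R$, consider the inequality
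\begin{equation}
\label{eq:ball}
-\Delta u-\hardy|x|^{-2}u\ge\alpha\weight u\quad\textrm{in $\mathcal D'(B_R\setminus\{0\})$,}
\end{equation}
where $B_R=\{x\in\R^N~|~|x|<R\}$. If we set
$$
L=\Delta+\hardy|x|^{-2}+\alpha\weight,
$$
then (\ref{eq:ball}) means that $u\in L^1_{\rm loc}(B_R\setminus\{0\})$ and
\begin{equation}
\label{eq:weak}
\int_{B_R}u\,L\f~dx\le 0\quad\textrm{whenever $0\le\f\in C^\infty_c(B_R\setminus\{0\})$.}
\end{equation}
The two potentials are those of the Hardy inequality and of its logarithmic refinement
(Leray \cite{Le} for $N=2$, and \cite{ACR} in higher dimensions).
After earlier work on finite energy solutions (\cite{AS}, \cite{Gk}), Fall and Musina obtained
the following sharp result.

\begin{Theorem}[\cite{FM}]
\label{th:ball}
Let $\gamma\le 1$ and $\alpha\ge\frac14-(1-\gamma)^2$. If a non-negative solution $u$ of
(\ref{eq:ball}) belongs to $L^2_{\rm loc}(B_R;\Gweight dx)$, then $u$ vanishes almost everywhere.
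\end{Theorem}

Their paper also treats boundary singularities. The model case is the intersection $B_R^+$ of
$B_R$ with an open half-space whose boundary contains the origin.

\begin{Theorem}[\cite{FM}]
\label{th:half}
Let $N\ge1$, $R\in(0,1]$, $\gamma\le 1$ and $\alpha\ge\frac14-(1-\gamma)^2$. If a non-negative
function $u\in L^2(B_R^+;\Gweight dx)$ satisfies
$$
-\Delta u-\frac{N^2}{4}|x|^{-2}u\ge\alpha\weight u\quad\textrm{in $\mathcal D'(B_R^+)$,}
$$
then $u$ vanishes almost everywhere.
\end{Theorem}

In \cite{FM}, an averaged Emden--Fowler transform turns (\ref{eq:ball}) into the distributional
inequality $-\psi''\ge\alpha s^{-2}\psi$ on a half-line. The function $\psi$ is then mollified, and
the commutator of the mollifier with $s^{-2}$ is estimated. Next, the mollified functions are compared with
a family of barriers, by means of an energy lemma and of the Hardy inequality. Two passages to the
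limit end the proof.

Two classical methods are also relevant. The first is Phragm\'en--Lindel\"of comparison, which
gives pointwise lower bounds for supersolutions of related equations in exterior domains. See
Liskevich, Lyakhova and Moroz \cite[Theorem 3.4]{LLM2}, and Lamberti and Moroz
\cite[Sections 1.2 and 4]{LM}, who trace the linear argument back to Agmon. These bounds concern
continuous Sobolev or $C^2$ supersolutions and rest on strict positivity and a comparison
principle, so a further reduction is needed for solutions that are only in $L^1_{\rm loc}$.
The second method, in the style of the Hadamard three-circles theorem \cite[Chapter 2]{PW}, is to divide
$\psi$ by a positive solution and change variable until the quotient is a concave distribution, and then to
invoke the regularity of such distributions. It is the closest in spirit to what we do.

Our proof works directly with (\ref{eq:weak}). We insert there the functions
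\begin{equation}
\label{eq:test}
\f_t(x)=|x|^{\frac{2-N}{2}}\left|\log|x|\right|^{\frac32-\gamma}\rho\big(\log\left|\log|x|\right|-t\big),
\end{equation}
where $\rho$ is a fixed bump function. The outcome is a {\em classical} inequality with
{\em constant} coefficients,
\begin{equation}
\label{eq:ode}
F''\le kF',\qquad F\ge0,
\end{equation}
with $k=2(1-\gamma)\ge0$, for a smooth weighted mean $F(t)$ of $u$. It follows that $F$ is non-decreasing,
while the Cauchy--Schwarz inequality gives $F(t)\to0$ as $t\to\infty$. Hence $F=0$.

The proof of Theorem \ref{th:ball} thus involves no approximation, barrier, comparison principle,
Hardy inequality or regularity theorem, and the endpoint $\gamma=1$ needs no separate treatment.
The monotonicity of solutions of (\ref{eq:ode}) is a textbook fact, the reduction to one variable
by averaging is already in \cite{FM}, and smoothing along a symmetry of the operator is a standard
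device. Our contribution is the choice (\ref{eq:test}), which averages, smooths and removes the
variable coefficients in a single step.

Theorem \ref{th:ball} is proved in Section \ref{S:ball}. In Section \ref{S:cone} we deduce its analogue
for cone-like domains, and Theorem \ref{th:half}. Appendix \ref{S:ext} records two by-products.

\bigskip
{\small
\noindent{\bf Notation}\\
For $0<|x|<1$ we write
$$
r=|x|,\qquad\sigma=x/|x|,\qquad s=-\log r,\qquad\ell=\log s.
$$
We put $a=\log|\log R|$, with $a=-\infty$ if $R=1$, and $A_t=\{x~|~t<\ell<t+1\}$.
For $t>a$ the annuli $A_t$ have compact closure in $B_R\setminus\{0\}$. They cover this set, and they
shrink to the origin as $t\to\infty$.
For a weight $\omega\ge0$, the condition $u\in L^2(\Omega;\omega\,dx)$ means $u^2\omega\in L^1(\Omega)$, and
$u\in L^2_{\rm loc}(B_R;\omega\,dx)$ means $u^2\omega\in L^1(B_{R'})$ for all $R'<R$.
\par}

\section{Proof of Theorem \ref{th:ball}}
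\label{S:ball}

We first recall the fact from calculus, and then apply it to a mean of $u$.

\subsection{Monotonicity for problem (\ref{eq:ode})}

\begin{Lemma}
\label{L:ode}
If $k\ge0$ and $F\in C^2(a,\infty)$ satisfies (\ref{eq:ode}), then $F$ is non-decreasing.
\end{Lemma}

\proof
The function $e^{-kt}F'$ is non-increasing. So if $F'(t_0)<0$, then
$F'(t)\le e^{k(t-t_0)}F'(t_0)\le F'(t_0)$ for all $t\ge t_0$. This forces $F(t)\to-\infty$,
which is impossible because $F\ge0$.
\QED

\subsection{Conclusion of the proof}
\label{S:proof}

Fix $\rho\in C^\infty(\R)$, positive on $(0,1)$ and zero elsewhere. For $t>a$, the function $\f_t$ in
(\ref{eq:test}) is admissible in (\ref{eq:weak}). For smooth functions $f$ and $g$ of one variable,
differentiation gives
\begin{gather}
\label{eq:EF}
L\big(r^{\frac{2-N}{2}}f(s)\big)=r^{-\frac{N+2}{2}}\big(f''+\alpha s^{-2}f\big)(s),\\
\nonumber
\frac{d^2}{ds^2}\big(s^\beta g(\log s)\big)=s^{\beta-2}\big(g''+(2\beta-1)g'+\beta(\beta-1)g\big)(\log s).
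\end{gather}
Taking $\beta=\frac32-\gamma$ and $g=\rho(\,\cdot-t)$, we find
$$
L\f_t=r^{-\frac{N+2}{2}}s^{-\gamma-\frac12}\,\big(\rho''+k\rho'+c\rho\big)(\ell-t),
$$
where $k=2(1-\gamma)$ and $c=\alpha-\frac14+(1-\gamma)^2$. Both constants are non-negative by hypothesis.
Define
$$
F(t)=\int_{B_R}u\;r^{-\frac{N+2}{2}}s^{-\gamma-\frac12}\,\rho(\ell-t)~dx\ \ge0,\qquad t>a.
$$
Since $u\in L^1_{\rm loc}(B_R\setminus\{0\})$, we may differentiate under the integral sign. Thus $F$ is smooth, and
\begin{equation}
\label{eq:key}
F''(t)-kF'(t)+cF(t)=\int_{B_R}u\,L\f_t~dx\le0.
\end{equation}
As $cF\ge0$, Lemma \ref{L:ode} shows that $F$ is non-decreasing.

Now write the integrand of $F$ as the product of $u\,r^{-1}s^{-\gamma}$ and $r^{-N/2}s^{-1/2}\rho(\ell-t)$.
In polar coordinates $r^{-N}s^{-1}dx=d\ell\,d\sigma$, so the Cauchy--Schwarz inequality yields
\begin{equation}
\label{eq:CS}
F(t)^2\le|\Sph^{N-1}|\,\|\rho\|^2_{L^2(\R)}\int_{A_t}u^2\,r^{-2}s^{-2\gamma}~dx.
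\end{equation}
The right-hand side tends to $0$ as $t\to\infty$, because $u^2r^{-2}s^{-2\gamma}$ is integrable near the origin.
Being non-negative and non-decreasing, $F$ must vanish identically. Hence $u=0$ almost everywhere in
each $A_t$ with $t>a$, and so in $B_R$.
\QED

\begin{Remark}
\label{R:radial}
We used (\ref{eq:weak}) only for the radial functions $\f_t$. Moreover, the proof is valid as it stands
for $N=1$, with $\Sph^0=\{-1,1\}$ carrying the counting measure.
\end{Remark}

\begin{Remark}
The bound on $\alpha$ cannot be relaxed, by the following example from \cite{FM}. Let $\gamma\le1$,
$\alpha<\frac14-(1-\gamma)^2$ and $m=\frac12-\sqrt{\frac14-\alpha}$. By (\ref{eq:EF}), the function
$u=r^{\frac{2-N}{2}}s^m$ solves $Lu=0$. It belongs to $L^2_{\rm loc}(B_1;r^{-2}s^{-2\gamma}dx)$ since
$2m-2\gamma<-1$.
\end{Remark}

\section{Cone-like domains}
\label{S:cone}

Let $N\ge2$, let $\Sigma\subsetneq\Sph^{N-1}$ be a Lipschitz domain, and for $R\in(0,1]$ put
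$$
\CR=\{r\sigma~|~0<r<R,\ \sigma\in\Sigma\}.
$$
Denote by $\lambda_1>0$ the first Dirichlet eigenvalue of $-\Delta_\sigma$ in $\Sigma$. It has an
eigenfunction $\Phi\in C^\infty(\Sigma)\cap C(\overline\Sigma)$ that is positive in $\Sigma$ and zero on
$\partial\Sigma$ (see \cite[Chapter 8]{GT}). The counterpart of (\ref{eq:ball}) is
\begin{equation}
\label{eq:cone}
-\Delta u-\Big(\hardy+\lambda_1\Big)|x|^{-2}u\ge\alpha\weight u\quad\textrm{in $\mathcal D'(\CR)$.}
\end{equation}

\begin{Theorem}[\cite{FM}]
\label{th:cone}
Let $\gamma\le 1$ and $\alpha\ge\frac14-(1-\gamma)^2$. If a non-negative solution $u$ of
(\ref{eq:cone}) belongs to $L^2(\CR;\Gweight dx)$, then $u$ vanishes almost everywhere.
\end{Theorem}

\proof
As in \cite{FM}, we use $\Phi$ as a weight. It is enough to show that
\begin{equation}
\label{eq:claim}
\int_{\CR}u\,\Phi(\sigma)\,L\f_t~dx\le0\quad\textrm{for all $t>a$.}
\end{equation}
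Indeed, $\Phi$ is bounded, so Remark \ref{R:radial} then applies to $u\Phi$, extended by zero to $B_R$,
and gives $u\Phi=0$.

Choose a convex $G\in C^\infty(\R)$ with $G=0$ on $(-\infty,1]$ and $G'=1$ on $[2,\infty)$.
For $\eps>0$ the function $\Phi_\eps=\eps\,G(\Phi/\eps)$ is non-negative, belongs to $C^\infty_c(\Sigma)$,
and satisfies $0\le\Phi-\Phi_\eps\le2\eps$. Since $G''\ge0$ and $G'\le1$, we have
$$
\Delta_\sigma\Phi_\eps\ge G'(\Phi/\eps)\,\Delta_\sigma\Phi\ge-\lambda_1\Phi\ge-\lambda_1\Phi_\eps-2\lambda_1\eps.
$$
Therefore
$$
(L+\lambda_1r^{-2})(\f_t\Phi_\eps)=\Phi_\eps L\f_t+r^{-2}\f_t\,(\Delta_\sigma\Phi_\eps+\lambda_1\Phi_\eps)
\ge\Phi_\eps L\f_t-2\lambda_1\eps\,r^{-2}\f_t,
$$
and testing (\ref{eq:cone}) with $\f_t\Phi_\eps$ gives
$$
\int_{\CR}u\,\Phi_\eps\,L\f_t~dx\le2\lambda_1\eps\int_{\CR}u\,r^{-2}\f_t~dx.
$$
The weighted $L^2$ assumption implies $u\in L^1(A_t\cap\CR)$, and $\Phi_\eps\to\Phi$ uniformly.
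Letting $\eps\to0$ we obtain (\ref{eq:claim}).
\QED

\noindent{\bf Proof of Theorem \ref{th:half}. }
For $N\ge2$, apply Theorem \ref{th:cone} to the half-sphere, which we may take to be $\{\sigma_N>0\}$.
Here $\Phi=\sigma_N$ and $\lambda_1=N-1$, so that $\hardy+\lambda_1=\frac{N^2}{4}$.
For $N=1$ we have $\frac{N^2}{4}=\hardy$, and each $\f_t$ restricts to a test function on $B_R^+$.
So Remark \ref{R:radial} applies directly to the extension of $u$ by zero.
\QED

\begin{Remark}
In the arXiv version of \cite{FM}, the function $\Phi$ is approximated in $W^{2,2}(\Sigma)$ by elements
of $C^\infty_c(\Sigma)$. Such an approximation does not exist, since the Laplacian of each of them has
integral zero, whereas $\int_\Sigma\Delta_\sigma\Phi\,d\sigma<0$. The one-sided bound on
$\Delta_\sigma\Phi_\eps$ replaces that step.
\end{Remark}

\appendix
\section{Extensions}
\label{S:ext}

In Section \ref{S:proof}, the weighted integrability of $u$ was used only after (\ref{eq:CS}).
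What comes before holds for every non-negative solution of (\ref{eq:ball}), and has two further consequences.

\subsection{The rate of divergence}

\begin{Proposition}
Let $\gamma\le1$ and $\alpha\ge\frac14-(1-\gamma)^2$. Every non-trivial solution $u\ge0$ of (\ref{eq:ball})
satisfies, for each $R'\in(0,R)$,
$$
\liminf_{\eps\to0}\ \frac{1}{\log|\log\eps|}\int_{\eps<|x|<R'}u^2\,\Gweight dx>0.
$$
\end{Proposition}

\proof
Since $F$ is non-decreasing and not identically zero, $F(t_0)>0$ for some $t_0>\log|\log R'|$.
By (\ref{eq:CS}), the integrals of $u^2r^{-2}s^{-2\gamma}$ over the disjoint annuli $A_{t_0+j}$,
$j=0,1,2,\dots$, have a common positive lower bound. At least $\log|\log\eps|-t_0-1$ of these annuli
lie in $\{\eps<|x|<R'\}$.
\QED

For $\alpha=\frac14-(1-\gamma)^2$ this rate is attained by the solution $u=r^{\frac{2-N}{2}}s^{\gamma-\frac12}$.

\subsection{The case $\alpha>1/4$}

The next statement is derived in \cite{FM} from an Allegretto--Piepenbrink type lemma and the optimality of the
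Hardy--Leray inequality. It can also be read off from (\ref{eq:key}).

\begin{Proposition}
If $\alpha>\frac14$, then $u=0$ is the only non-negative solution of (\ref{eq:ball}).
\end{Proposition}

\proof
Take $\gamma=1$, so that $k=0$ and $c>0$. Then $F'\ge0$ and $F''\le-cF$. If $F(t_0)>0$, then
$F''\le-cF(t_0)<0$ on $[t_0,\infty)$, which contradicts $F'\ge0$. So $F=0$, and therefore $u=0$.
\QED

\end{document}
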